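# A short proof of universality for the least singular value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tao and Vu that the least singular value of a square random matrix follows Edelman's law, with a polynomial error. The proof combines an exact Schur complement with a shift of the Wishart density, which reduces the problem to a law of large numbers for a trace. It uses no earlier limit theorem for random matrices, and it derives Edelman's law along the way. It needs only $2+\alpha$ moments, for any $\alpha>0$.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. An $\mathbb F$-valued random variable $\xi$ is *normalized* if $\mathbb E\xi=0$ and $\mathbb E|\xi|^2=1$. When $\mathbb F=\mathbb C$ we also require its real and imaginary parts to be uncorrelated, each of variance $1/2$. They need not be independent. Write $\sigma_n(M)$ for the least singular value of an $n\times n$ matrix $M$, and put
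$$
\Lambda(t)=\begin{cases}e^{-t/2-\sqrt t},&\mathbb F=\mathbb R,\\ e^{-t},&\mathbb F=\mathbb C.\end{cases}
$$

**Theorem.** *Let $0<\alpha\le1$ and $\mu\ge2$. Let $M$ be an $n\times n$ matrix with independent normalized entries satisfying $\mathbb E|M_{ij}|^{2+\alpha}\le\mu$. Then*
$$
\sup_{t>0}\Big|\mathbb P\big(n\sigma_n(M)^2>t\big)-\Lambda(t)\Big|\le C(\alpha,\mu)\,n^{-\alpha^2/288}.
$$

In the real and complex cases respectively, $1-\Lambda(t)$ equals
$$
\int_0^t\frac{1+\sqrt x}{2\sqrt x}\,e^{-(x/2+\sqrt x)}\,dx
\qquad\text{and}\qquad
\int_0^te^{-x}\,dx .
$$
The case $\alpha=1$ therefore contains the main theorem of Tao and Vu [14, Theorem 1.3] in full, with their constants $C_0=3$ and $c=1/288$.

### Previous results

Edelman [5] found the limit law for Gaussian matrices. Tao and Vu [14] proved universality, with error $O(n^{-c})$, assuming a finite moment of large order $C_0$; they note that $C_0=10^4$ suffices. Their argument is also presented in [13, §2.7] and [4, §5].

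A second approach uses local laws, Dyson Brownian motion and resolvent comparison. In this way Che and Lopatto [2] treated sparse matrices and Louvaris [9] treated Lévy matrices. Wang [15] obtained an error $n^{-1/2+o(1)}$ for entries with subexponential tails. That rate is much better than ours, under a stronger hypothesis.

The recent work of Sah, Sahasrabudhe and Sawhney [12] and of He and Cheng [8] on the Spielman–Teng conjecture uses the Tao–Vu theorem as an input.

### The idea

Split $M$ into its first $n-s$ rows $A$ and its last $s$ rows $X$, where $s$ is a small power of $n$. For typical $A$, a Schur complement turns the event $n\sigma_n(M)^2>t$ into the $s\times s$ matrix inequality
$$
X\Pi X^*\succ XDX^*+\tfrac tn I .
$$
Here $\Pi$ is the projection onto $\ker A$, and $D$ is approximately $t/n$ times the pseudoinverse of $A^*A$.

Lindeberg's method allows us to take $X$ Gaussian. Then $W=X\Pi X^*$ is a square Wishart matrix, independent of $B=XDX^*$. Over $\mathbb C$ such a matrix is memoryless: $\mathbb P(W\succ B\mid B)=e^{-\operatorname{tr}B}$. So only the trace of $B$ matters. A typical diagonal entry of $(AA^*)^{-1}$ is about $1/s$, and hence
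$$
\operatorname{tr}B\approx s\cdot\tfrac tn\cdot\operatorname{tr}(AA^*)^{-1}\approx t .
$$
Over $\mathbb R$, one further Gaussian integral produces the factor $e^{-\sqrt t}$.

### What is new

The contribution is this proof and, to my knowledge, the validity of the theorem under $2+\alpha$ moments. The table compares the two arguments.

| In [14] | Here |
|---|---|
| Random sampling of the rows of $M^{-1}$, a tail bound for all these rows, and a lemma on correlated distances | Not needed; $M$ is never inverted |
| Delocalization from a Marchenko–Pastur rate and Guionnet–Zeitouni concentration | One resolvent identity, applied to the trace estimate above |
| Edelman's theorem, and an iteration over dimensions to obtain a rate | A change of variables (Lemma 1) |
| Truncation and reduction to continuous entries | Not needed |
| Talagrand's inequality | A one-sided bound, proved in Lemma 2 |
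| Lindeberg replacement | Kept (Lemma 4) |

We do not treat the extensions to several singular values or to rectangular matrices in [14, §6].

Several ideas are borrowed. Setting aside a few rows and making them Gaussian by means of delocalization comes from [14]. The one-row form of the Schur complement criterion, followed by Gaussian replacement, appears in [12] and [8]. Shifting the Wishart density is classical. Scalar shifts underlie Edelman's formulas, and general shifts amount to studying the least eigenvalue of a correlated Wishart matrix, for which see [16]. Obtaining delocalization by removing a column is standard; see for example [6].

### Conventions and standard facts

Matrices are over $\mathbb F$, the symbols $\succ,\succeq$ refer to the positive definite order, and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. Constants depend only on $\alpha$ and $\mu$.

A random vector or matrix is *admissible* if its entries satisfy the hypotheses of the Theorem. It is *standard Gaussian* if its entries are independent normalized Gaussians, in which case it is admissible. We quote three textbook facts.

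**(F1) Wishart density** ([11, Theorem 3.2.1], [7]). If $Y$ is $s\times s$ standard Gaussian, then $YY^*$ has a density $\rho$ on $\{V\succ0\}$. It is proportional to $(\det V)^{-1/2}e^{-\operatorname{tr}V/2}$ over $\mathbb R$, and to $e^{-\operatorname{tr}V}$ over $\mathbb C$.

**(F2) Gaussian concentration** ([1, Theorems 3.20 and 5.6]). If $\Psi$ is a real $1$-Lipschitz function of a standard Gaussian vector, then $\operatorname{Var}\Psi\le1$ and $\mathbb P(\Psi\le\mathbb E\Psi-u)\le e^{-u^2/2}$ for $u>0$.

**(F3) Marcinkiewicz–Zygmund inequality** ([10], [3, §10.3]). If $x$ is an admissible vector and $c$ is a fixed vector, then $\mathbb E|\sum_kc_kx_k|^{2+\alpha}\le C|c|^{2+\alpha}$.

## 2. Shifting the Wishart density

For an $s\times s$ matrix $B\succeq0$, define
$$
\Phi(B)=\begin{cases}\mathbb E_g\exp\big(-\tfrac12\operatorname{tr}B-\sqrt{g^*Bg}\,\big),&\mathbb F=\mathbb R,\\ \exp(-\operatorname{tr}B),&\mathbb F=\mathbb C,\end{cases}
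$$
where $g\in\mathbb R^s$ is standard Gaussian.

**Lemma 1.** *Let $W=YY^*$, where $Y$ is $s\times s$ standard Gaussian. For every fixed $B\succeq0$ and $\theta\in\mathbb R$,*
$$
\mathbb P(W\succ B+\theta I)=\Phi(B)+O\big(\sqrt{s|\theta|}\big).
$$

*Proof.* First let $\theta=0$. Translating by $B$ gives
$$
\mathbb P(W\succ B)=\int_{V\succ0}\rho(V+B)\,dV=\mathbb E\,\frac{\rho(W+B)}{\rho(W)} .
$$
Over $\mathbb C$ the ratio is $e^{-\operatorname{tr}B}$. Over $\mathbb R$ it is
$$
e^{-\operatorname{tr}B/2}\det\big(I+B^{1/2}W^{-1}B^{1/2}\big)^{-1/2}
=e^{-\operatorname{tr}B/2}\,\mathbb E_g\,e^{-v^*W^{-1}v/2},\qquad v=B^{1/2}g .
$$
For fixed $v$, rotation invariance shows that $v^*W^{-1}v$ has the law of $|v|^2(W^{-1})_{11}$. Now $1/(W^{-1})_{11}$ is the squared distance from the first row of $Y$ to the span of the other rows, so it is the square of a standard normal variable. A classical integral gives
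$$
\mathbb E_W\,e^{-v^*W^{-1}v/2}=\sqrt{\frac2\pi}\int_0^\infty e^{-x^2/2-|v|^2/(2x^2)}\,dx=e^{-|v|}.
$$
Thus $\mathbb P(W\succ B)=\Phi(B)$ over both fields.

For general $\theta$, put $h=|\theta|$. Since $\rho(V+hI)\le\rho(V)$ for $V\succ0$, every Borel set $\mathcal K$ satisfies
$$
\mathbb P(W\in\mathcal K,\ W\succ hI)\le\mathbb P(W+hI\in\mathcal K).
$$
The total variation distance between $W$ and $W+hI$ is therefore at most
$$
1-\Phi(hI)\le\min\big(1,\ sh+\sqrt{sh}\big)\le2\sqrt{sh}.\qquad\square
$$

## 3. A lower tail bound

**Lemma 2.** *Let $x$ be an admissible vector. Let $Q$ be a fixed matrix with $0\preceq Q\preceq I$ and $\operatorname{tr}Q\ge d\ge1$. Then, for a constant $C_1$,*
$$
\mathbb P\big(x^*Qx\le(1-C_1d^{-\alpha/4})\,d\big)\le2\exp(-d^{1/4}).
$$

*Proof.* Scaling $Q$ down, we may assume that $\operatorname{tr}Q=d$. Let $\beta=\dim_{\mathbb R}\mathbb F$, and let $h(r)=(r-4\mu r^{1+\alpha})_+$ for $r\ge0$. This function is $1$-Lipschitz and satisfies $h(r)^2\ge r^2-8\mu r^{2+\alpha}$. For $\zeta\in\mathbb F$ with $|\zeta|=r$, we have
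$$
\big|\mathbb E\,e^{i\operatorname{Re}(\bar\zeta x_j)}\big|\le e^{-h(r)^2/(2\beta)}.\tag{1}
$$
Indeed, this is trivial if $h(r)=0$. Otherwise $r<1$, and Taylor's formula bounds the left side by $1-r^2/(2\beta)+\mu r^{2+\alpha}\le1-h(r)^2/(2\beta)$.

Put $\ell=d^{-1/4}$ and $b=\ell^2/(2\beta)$. Let $z=\ell Q^{1/2}g$, where $g$ is standard Gaussian and independent of $x$. We compute $\mathbb E e^{i\operatorname{Re}(z^*x)}$ in two ways, integrating first in $g$ or first in $x$. By (1),
$$
\mathbb E\,e^{-b\,x^*Qx}=\mathbb E\,e^{i\operatorname{Re}(z^*x)}\le\mathbb E\,e^{-b\Psi^2},
\qquad \Psi=\frac1\ell\Big(\sum_jh(|z_j|)^2\Big)^{1/2}.
$$
The function $\Psi$ is $1$-Lipschitz in $g$. Since $z_j$ is Gaussian with variance $\ell^2Q_{jj}\le\ell^2$, we have $\mathbb E\Psi^2\ge(1-C\ell^\alpha)d$.

Apply (F2) with $u=\ell\sqrt d\ge1$. Outside an event of probability at most $e^{-\ell^2d/2}\le e^{-bd}$, we get $\Psi\ge\sqrt{\mathbb E\Psi^2}-2\ell\sqrt d$, and hence $\Psi^2\ge(1-C'\ell^\alpha)d$. Therefore
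$$
\mathbb E\,e^{-b\,x^*Qx}\le2e^{-b(1-C'\ell^\alpha)d}.
$$
Take $C_1=C'+4$. Markov's inequality bounds the probability in the lemma by $2e^{-4b\ell^\alpha d}\le2e^{-\ell^3d}=2\exp(-d^{1/4})$. $\square$

## 4. The first $n-s$ rows

We may assume that $n$ is large in terms of $\alpha$ and $\mu$. Set
$$
s=\lfloor n^{\alpha/36}\rfloor,\qquad\varepsilon=s^{-\alpha/8},\qquad\eta=\frac{s}{\varepsilon n}.
$$
Then $s^3\le n$ and $1/s\le\varepsilon^3$. Both $s$ and $1/\varepsilon$ grow like positive powers of $n$.

**Lemma 3.** *Let $A$ be an admissible $(n-s)\times n$ matrix. With probability $1-O(\varepsilon)$, the matrix $AA^*$ is invertible, and $H=(AA^*)^{-1}$ and $R=\eta(A^*A+\eta I)^{-1}$ satisfy*
$$
\text{(a)}\ \ \Big|\frac sn\operatorname{tr}H-1\Big|\le\varepsilon,\qquad
\text{(b)}\ \ \|H\|_{\rm HS}\le\frac{\varepsilon n}{s}=\frac1\eta,\qquad
\text{(c)}\ \ \max_jR_{jj}\le\frac{8s}n .
$$

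*Proof.* Let $a_1,\dots,a_{n-s}$ be the columns of $A^*$. For an index set $J$, let $\Pi_J$ be the orthogonal projection onto $\{a_k:k\notin J\}^\perp$. It is independent of $(a_i)_{i\in J}$ and has rank at least $s+|J|$.

Put $q_i=a_i^*\Pi_{\{i\}}a_i$. By Lemma 2 with $d=s$, the event
$$
\mathcal E=\{q_i>(1-C_1\varepsilon^2)s\ \text{ for all }i\}
$$
fails with probability at most $2n\exp(-s^{1/4})=O(1/s)$.

On $\mathcal E$ every $q_i$ is positive, so the $a_i$ are linearly independent. Hence $H$ exists and each $\Pi_J$ has rank exactly $s+|J|$. The block inversion formula gives
$$
\big[(H_{ij})_{i,j\in J}\big]^{-1}=(a_i^*\Pi_Ja_j)_{i,j\in J}.\tag{2}
$$
In particular, $H_{ii}=1/q_i\le(1+2C_1\varepsilon^2)/s\le2/s$ on $\mathcal E$. We also have
$$
\mathbb E[q_i\mathbf 1_{\mathcal E}]\le s+1,\qquad
\mathbb E\big[|a_i^*\Pi_{\{i,j\}}a_j|^2\mathbf 1_{\mathcal E}\big]\le s+2\quad(i\ne j).\tag{3}
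$$
To see this, enlarge $\mathcal E$ to the event that the relevant $\Pi_J$ has rank $s+|J|$, and condition on $\Pi_J$. In both cases the conditional expectation is the rank.

**(a)** Put $Z=\frac sn\operatorname{tr}H$. From $s/q_i\ge2-q_i/s$ and (3), we obtain
$$
\mathbb E[Z\mathbf 1_{\mathcal E}]\ge\frac{n-s}n\Big(2\mathbb P(\mathcal E)-1-\frac1s\Big)=1-O(1/s).
$$
Thus $(1+2C_1\varepsilon^2-Z)\mathbf 1_{\mathcal E}$ is nonnegative and has mean $O(\varepsilon^2)$. By Markov's inequality, (a) fails with probability $O(\varepsilon)$.

**(b)** On $\mathcal E$, formula (2) with $J=\{i,j\}$ gives
$$
|a_i^*\Pi_{\{i,j\}}a_j|=\frac{|H_{ij}|}{H_{ii}H_{jj}-|H_{ij}|^2}\ge\frac{s^2}4|H_{ij}| .
$$
By (3),
$$
\mathbb E\big[\|H\|_{\rm HS}^2\mathbf 1_{\mathcal E}\big]\le\frac{4n}{s^2}+\frac{16n^2(s+2)}{s^4}=O(n^2/s^3).
$$
So (b) fails with probability $O(1/(s\varepsilon^2))=O(\varepsilon)$.

**(c)** Let $y_j$ be the $j$th column of $A$, and let $A_j$ be $A$ with that column deleted. The matrix $Q_j=\eta(A_jA_j^*+\eta I)^{-1}$ is independent of $y_j$ and satisfies $0\preceq Q_j\preceq I$. Since $AA^*=A_jA_j^*+y_jy_j^*$, the Sherman–Morrison formula gives
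$$
R_{jj}=1-y_j^*(AA^*+\eta I)^{-1}y_j=\frac{\eta}{\eta+y_j^*Q_jy_j}.
$$
If (a) and (b) hold, then $AA^*\succeq\eta I$, and so for every $j$
$$
\operatorname{tr}Q_j\ge\eta\operatorname{tr}(AA^*+\eta I)^{-1}\ge\frac\eta2\operatorname{tr}H\ge\frac1{4\varepsilon}=:d .
$$
Apply Lemma 2 conditionally on $A_j$, and take a union bound. The probability that some $j$ has both $\operatorname{tr}Q_j\ge d$ and $y_j^*Q_jy_j\le d/2$ is at most $2n\exp(-d^{1/4})=O(\varepsilon)$. Outside this event, (a) and (b) imply $R_{jj}\le2\eta/d=8s/n$ for every $j$. $\square$

## 5. The last $s$ rows

The next lemma is the usual Lindeberg replacement.

**Lemma 4.** *Let $T$ be a fixed self-adjoint $n\times n$ matrix with $|T_{jj}|\le\kappa$ and $(T^2)_{jj}\le\kappa$ for all $j$. For admissible $s\times n$ matrices $X,\tilde X$ and any $\theta\in\mathbb R$,*
$$
\mathbb P\big(XTX^*\succ(\theta+2s^{-2})I\big)\le\mathbb P\big(\tilde XT\tilde X^*\succ\theta I\big)+Cn\,(s^5\sqrt\kappa)^{2+\alpha}.
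$$

*Proof.* The self-adjoint $s\times s$ matrices, with the Hilbert–Schmidt norm, form a real Euclidean space of dimension at most $s^2$. Fix an orthonormal basis and a smooth probability density $\chi$ supported in $[-1,1]$. Let $\Xi$ have independent coordinates with density $s^3\chi(s^3\,\cdot)$, so that $\|\Xi\|_{\rm HS}\le s^{-2}$. The function $f(S)=\mathbb P(S+\Xi\succ(\theta+s^{-2})I)$ then satisfies
$$
\mathbf 1\{S\succ(\theta+2s^{-2})I\}\le f(S)\le\mathbf 1\{S\succ\theta I\}.
$$
For $k\le3$, its partial derivatives of order $k$ are $O(s^{3k})$. By Cauchy–Schwarz, its $k$th derivative has norm $O(L^k)$ as a multilinear form, where $L=s^4$.

Take $X$ and $\tilde X$ independent, and replace the columns of $X$ by those of $\tilde X$ one at a time. At step $j$, call the column being replaced $x$ and the other current columns $x_k$. The argument of $f$ is $S_0+U+V$, where
$$
U=xw^*+wx^*,\qquad V=T_{jj}\,xx^*,\qquad w=\sum_{k\ne j}T_{kj}x_k,
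$$
and $(S_0,w)$ is independent of $x$. Put $r=L|x|(|w|+\sqrt\kappa)$, so that $L\|U\|_{\rm HS}\le2r$ and $L\|V\|_{\rm HS}\le r^2$. Then
$$
f(S_0+U+V)=f(S_0)+f'(S_0)[U+V]+\tfrac12f''(S_0)[U,U]+O(r^{2+\alpha}).
$$
Indeed, for $r\le1$ the error is $O(r^3)$ by Taylor's theorem. For $r>1$, the left side and the three explicit terms are all $O(r^2)$.

The explicit terms form a polynomial of degree at most two in the real coordinates of $x$. Their expectation is therefore unchanged by the replacement.

To bound the error, write $p=2+\alpha$. Jensen's inequality gives $\mathbb E|x|^p=O(s^{p/2})$. Together with (F3) and $\sum_k|T_{kj}|^2\le\kappa$, it also gives $\mathbb E|w|^p=O((s\kappa)^{p/2})$. By independence, $\mathbb Er^p=O((s^5\sqrt\kappa)^p)$. Summing over the $n$ steps proves the lemma. $\square$

## 6. Proof of the Theorem

Since $\varepsilon=O(n^{-\alpha^2/288})$, we must show that
$$
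\mathbb P\big(n\sigma_n(M)^2>t\big)=\Lambda(t)+O(\varepsilon)\tag{4}
$$
uniformly in $t>0$. It suffices to treat $t\le s$, because the probability and $\Lambda(t)$ both decrease in $t$, and $\Lambda(s)=O(\varepsilon)$. Put $\tau=t/n$. Then $\tau\le s/n=\varepsilon\eta$, and also $\tau\le s^{-2}$.

Write $M=\binom AX$, where $X$ has $s$ rows. Condition on a matrix $A$ satisfying the conclusions of Lemma 3. It is enough to prove (4) for this conditional probability.

**Step 1: the Schur complement.** By (b), the eigenvalues $\lambda_k$ of $AA^*$ satisfy $\lambda_k\ge\eta\ge\tau/\varepsilon$. So the block $AA^*-\tau I$ of $MM^*-\tau I$ is positive definite. Taking its Schur complement gives
$$
\sigma_n(M)^2>\tau\iff XTX^*\succ\tau I,\qquad T=I-A^*(AA^*-\tau I)^{-1}A.\tag{5}
$$
Let $v_k$ be orthonormal right singular vectors of $A$ corresponding to the $\lambda_k$. Let $\Pi$ be the orthogonal projection onto $\ker A$, which has rank $s$. Then
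$$
T=\Pi-D,\qquad D=\sum_k\delta_kv_kv_k^*,\qquad\delta_k=\frac\tau{\lambda_k-\tau}=(1+O(\varepsilon))\frac\tau{\lambda_k}.
$$
By (a) and (b),
$$
s\operatorname{tr}D=(1+O(\varepsilon))\,t,\qquad s\|D\|_{\rm HS}=O(\varepsilon t).\tag{6}
$$
Moreover, $0\le\delta_k\le\eta/\lambda_k\le2\eta/(\lambda_k+\eta)\le1$. Hence each of $T$, $-T$ and $T^2$ is $\preceq\Pi+D\preceq2R$. By (c), Lemma 4 applies with $\kappa=16s/n$. Its error term is $O(s^{17}n^{-\alpha/2})=O(1/s)$.

**Step 2: Gaussian rows.** Let $G$ be $s\times n$ standard Gaussian. Then $GTG^*=W-B$, where $W=G\Pi G^*$ and $B=GDG^*$. The matrix $W$ has the law in Lemma 1. It is independent of $B$, since $\Pi$ and $D$ have orthogonal ranges. Therefore
$$
\mathbb P(GTG^*\succ\theta I)=\mathbb E\,\Phi(B)+O\big(\sqrt{s|\theta|}\big).\tag{7}
$$

The variable $\operatorname{tr}B=\sum_k\delta_k|Gv_k|^2$ has mean $s\operatorname{tr}D$ and variance at most $2s\|D\|_{\rm HS}^2$. In the real case, $g^*Bg$ has the law of
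$$
\frac{|g|^2}s\cdot s\sum_k\delta_k\gamma_k^2,
$$
where the $\gamma_k$ are standard normal, independent of each other and of $g$. The two factors have means $1$ and $s\operatorname{tr}D$, and variances $2/s$ and $2s^2\|D\|_{\rm HS}^2$. So (6) gives
$$
\mathbb E\Big|\frac{\operatorname{tr}B}t-1\Big|=O(\varepsilon),\qquad
\mathbb E\Big|\frac{g^*Bg}t-1\Big|=O(\varepsilon).
$$

For all $a,z\ge0$ we have $|\sqrt z-1|\le|z-1|$ and $|e^{-az}-e^{-a}|\le2|z-1|$. The second bound is trivial for $z<1/2$ and follows from the mean value theorem otherwise. Applying these bounds to the exponential factors in $\Phi$, we obtain, uniformly in $t$,
$$
\mathbb E\,\Phi(B)=\Lambda(t)+O(\varepsilon).\tag{8}
$$

**Step 3: replacement.** Lemma 4, applied once in each direction, gives
$$
\mathbb P\big(GTG^*\succ(\tau+2s^{-2})I\big)-O(1/s)
\le\mathbb P(XTX^*\succ\tau I)
\le\mathbb P\big(GTG^*\succ(\tau-2s^{-2})I\big)+O(1/s).
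$$
Since $|\tau\pm2s^{-2}|\le3s^{-2}$ and $s^{-1/2}\le\varepsilon$, both outer expressions equal $\Lambda(t)+O(\varepsilon)$ by (7) and (8). Together with (5), this proves (4) and the Theorem. $\blacksquare$

## References

1. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
2. Z. Che and P. Lopatto, Universality of the least singular value for sparse random matrices, *Electron. J. Probab.* 24 (2019); arXiv:1711.00580.
3. Y. S. Chow and H. Teicher, *Probability Theory: Independence, Interchangeability, Martingales*, 3rd ed., Springer, 1997.
4. N. Cook, *Selected topics from the geometric theory of random matrices*, lecture notes, 2017.
5. A. Edelman, Eigenvalues and condition numbers of random matrices, *SIAM J. Matrix Anal. Appl.* 9 (1988), 543–560.
6. L. Erdős, B. Schlein and H.-T. Yau, Semicircle law on short scales and delocalization of eigenvectors for Wigner random matrices, *Ann. Probab.* 37 (2009), 815–852.
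7. N. R. Goodman, Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction), *Ann. Math. Statist.* 34 (1963), 152–177.
8. H. He and G. Cheng, The smallest singular value of a random sign matrix: the Spielman–Teng conjecture, arXiv:2611.32090.
9. M. Louvaris, Universality of the least singular value and singular vector delocalisation for Lévy non-symmetric random matrices, arXiv:2204.06399.
10. J. Marcinkiewicz and A. Zygmund, Sur les fonctions indépendantes, *Fund. Math.* 29 (1937), 60–90.
11. R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.
12. A. Sah, J. Sahasrabudhe and M. Sawhney, On the Spielman–Teng conjecture, arXiv:2405.20308.
13. T. Tao, *Topics in Random Matrix Theory*, Graduate Studies in Mathematics 132, American Mathematical Society, 2012.
14. T. Tao and V. Vu, Random matrices: the distribution of the smallest singular values, *Geom. Funct. Anal.* 20 (2010), 260–297; arXiv:0903.0614.
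15. H. Wang, Optimal smoothed analysis and quantitative universality for the smallest singular value of random matrices, arXiv:2211.03975.
16. T. Wirtz and T. Guhr, Distribution of the smallest eigenvalue in the correlated Wishart model, arXiv:1306.4790.
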